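\documentclass[11pt,reqno]{article}
\usepackage{geometry}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}

\title{The Cost of a Deadline in Dynamic College Admissions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a dynamic admissions procedure, students revise their applications as cutoffs are announced, until a deadline stops them. Chen, Pereyra and Zhu show that, with $n$ straightforward students and a common priority order, $n$ rounds reproduce the outcome of deferred acceptance (DA). They also show that an earlier deadline weakly raises both the chance of a first choice and the chance of remaining unassigned. We measure these effects under logit preferences. For arbitrary capacities, a logarithmic number of rounds suffices with high probability. When capacities, popularity ratios and the number of seats per student are bounded, we determine the required number of rounds up to an additive constant. In a balanced market it is $e\log n-\frac32\log\log n$. An earlier deadline $T$ leaves unassigned a share of students of order $e^{-T/e}T^{-3/(2e)}$, while the gain in first choices is only of the order of the square of that share.
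\end{abstract}

\section{Introduction}\label{sec:intro}

Several centralized admissions systems, including those used in Brazil and Inner Mongolia, have asked students for a provisional choice instead of a complete ranking. The clearinghouse publishes tentative cutoffs, students react, and the applications standing at the deadline are implemented. Given enough time, such a procedure can reproduce the deferred acceptance (DA) mechanism of \citet{GS}. The designer therefore needs to know how much time is enough, and what is lost by allowing less.

\citet{CPZ} study these questions in a model with $n$ students, a common priority order and $T$ rounds, which they call the time-constrained dynamic mechanism (TCDM). Their students behave straightforwardly, always applying to the best college whose cutoff they meet. Their Propositions~1 and~2 show that $T\ge n$ rounds deliver the DA outcome and make this behavior a Nash equilibrium. Their Proposition~3 shows that, relative to DA, a deadline weakly increases each student's probability of receiving her first choice and her probability of remaining unassigned. These results hold for every distribution of preferences, and the bound $n$ is attained when all students agree. They leave open whether a market with twenty thousand students needs twenty rounds or thousands, and whether the two effects of the deadline are of comparable size.

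We answer both questions for logit preferences. Our first result places no restriction on capacities and allows student-specific tastes. It shows that the probability that the deadline matters is at most $nW^{e\rho-1}e^{-T}$, where $W$ is total popularity relative to the least popular college and $\rho$ measures taste heterogeneity (Proposition~\ref{prop:general}).

Our main results are two-sided. They concern markets in which capacities, popularity ratios and the number of seats per student are bounded. Proposition~\ref{prop:main} estimates both effects of the deadline. If there are as many seats as students, then for every deadline up to the clearing threshold,
\[
\text{share unassigned}\asymp e^{-T/e}T^{-3/(2e)},\qquad
\text{gain in the share of first choices}\asymp(\text{share unassigned})^2 .
\]
Proposition~\ref{prop:rounds} locates the threshold up to an additive constant, for any amount of spare capacity in this class of markets. With no spare seats it is
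\[
e\log n-\tfrac32\log\log n+O(1),
\]
regardless of the capacities and popularities. With a fixed proportion of spare seats it is asymptotic to $\log n/\log\log n$. The same threshold is necessary and sufficient for straightforward behavior to be an equilibrium.

The proofs follow rejection chains round by round. Each rejection shrinks the set of colleges that remain open to the chain by a nearly uniform random factor. The chains therefore behave like independent random walks, which are killed at a boundary determined by the number of chains still alive.

\paragraph{Related Literature.}
The closest paper is \citet{CPZ}, whose model we adopt. Their Lemma~3 refines the bound $n$ using capacities, but it remains linear in $n$ when capacities are bounded. Straightforward behavior in iterative mechanisms is due to \citet{BH}, who prove convergence and incentive results without a deadline. \citet{Gutin} study the corresponding algorithm, in which proposers skip certain rejections. They prove that it takes weakly fewer rounds than DA and measure the savings by simulation. \citet{Westkamp} gives conditions under which cutoff adjustments converge, and \citet{RX} show how limited time creates congestion in a decentralized market. \citet{Ortega} shows that immediate acceptance with skips lasts about $\log n$ rounds in a uniform one-to-one market. Acceptances are final in that mechanism, so no student is displaced. We know of no earlier logarithmic bound for TCDM and no earlier estimate of the size of its two effects.

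Processing applications one at a time goes back to \citet{MW}, and revealing preferences only when needed to \citet{Knuth}. Rejection chains in random markets are central to \citet{IM}, \citet{KP} and \citet{AKL}. What we add is a two-sided comparison of these chains with independent random walks that keeps track of rounds.

The correction $\frac32\log\log n$ is of the type discovered by \citet{Bramson}. The expression $e\log n-\frac32\log\log n$ also gives the height of a random recursive tree \citep{AF}. Appendix~\ref{app:order} adapts the barrier and ballot arguments of that literature \citep{AR,AF}, and the recursion studied there is a close relative of the lattice equation of \citet{BD}.

Section~\ref{sec:model} sets out the model, Section~\ref{sec:comp} states the results, and Section~\ref{sec:concl} concludes. Proofs are in the appendices.

\section{The model}\label{sec:model}

Students $1,\dots,n$ are numbered in decreasing order of their distinct positive exam scores $s_1>\dots>s_n$. We say that $i$ is \emph{above} $i'$ if $i<i'$. Each college $c$ in a finite set $C$ has $q_c\ge1$ seats and gives priority to higher scores. Preferences are strict. Until Section~\ref{sec:ext}, every college is acceptable to every student and total capacity $Q=\sum_cq_c$ is at least $n$. We write $k=Q-n$ for the number of spare seats. The \textbf{cutoff} of a full college is the lowest score it holds, and the cutoff of any other college is zero.

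\subsection{Mechanisms}

Under \textbf{DA}, students report truthfully. Because priorities are common, the outcome is that of serial dictatorship: students $1,2,\dots,n$ in turn take their favorite college that still has a seat. Everyone is assigned.

Under \textbf{TCDM}, each student names one college, or the outside option, in each of $T$ rounds. Every college holds its best current applicants up to capacity and rejects the others. Tentative assignments and cutoffs are then announced. The assignment of Round $T$ is final.

\subsection{Application behavior}

Let $A_i^t$ be the set of colleges that are not filled by students above $i$ after Round $t$, with $A_i^0=C$. These are the colleges whose cutoffs $i$ meets, and we call them \textbf{attainable}.

\begin{definition}
Student $i$ is \textbf{straightforward} if she keeps her application whenever she is held, and otherwise applies in Round $t$ to her favorite college in $A_i^{t-1}$.
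\end{definition}

We assume throughout that students are straightforward. Then the number of students above $i$ held at any given college never falls. So the sets $A_i^t$ are nonempty, shrink with $t$ and with $i$, and depend only on the preferences of students above $i$. In every Round $t$, student $i$ applies to her favorite college in $A_i^{t-1}$, and she is held if and only if that college lies in $A_i^t$. If the process is allowed to continue, it reaches the DA outcome within $n$ rounds \citep[Proposition~1]{CPZ}. We write $A_i^\infty$ for the limiting sets.

\subsection{Clearing time and equilibrium}

Let $U_t$ be the number of students unassigned after Round $t$, with $U_0=n$. This number never increases. The \textbf{clearing time} is
\[
R=\min\{t\ge1:U_t=0\}.
\]
The next statement is a profile-by-profile form of Propositions~1 and~2 of \citet{CPZ}, and it follows from their arguments.

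\begin{proposition}\label{prop:eq}
For every preference profile, the following are equivalent: (i) $T\ge R$; (ii) TCDM and DA give the same matching; (iii) straightforward behavior is a Nash equilibrium of the complete-information game induced by TCDM.
\end{proposition}

\section{Comparisons with DA}\label{sec:comp}

\subsection{Ex-post comparisons}\label{sec:chains}

The deadline matters only by interrupting rejection chains, so we begin by describing them. Give each college a \textbf{popularity} $w_c$, normalized so that $\min_cw_c=1$. Write $w(A)=\sum_{c\in A}w_c$ for the \emph{weight} of a set $A$, and let $W=w(C)$.

There are $n$ chains, and student $j$ initially carries chain $j$. Within each round, we process the new applications one at a time in the order of the chains' labels. This does not alter the result of the round.

Suppose that it is the turn of chain $j$ in Round $t$, and that student $i$ carries it. List the colleges of $A=A_i^{t-1}$ in increasing order of their \emph{current} cutoffs, breaking ties by a fixed rule. Divide $[0,w(A)]$ into consecutive intervals of lengths $w_c$ in that order. Draw a uniform point in the interval of the college to which $i$ applies, and write this point as $V_{j,t}\,w(A)$.

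If that college has a vacancy, the chain ends. Otherwise the college rejects one student, possibly $i$, who carries the chain into the next round. After a chain has ended, its variables $V_{j,t}$ are drawn independently and uniformly from $[0,1]$.

Exactly $U_t$ chains are alive after Round $t$. For such a chain, let $X_{j,t}=w(A_{i'}^t)$, where $i'$ is the student carrying it. Thus $X_{j,0}=W$. Define
\[
Z_{j,t}=W\,V_{j,1}\cdots V_{j,t},\qquad
N_t(x)=\#\{j:\ j\text{ is alive after Round }t\text{ and }Z_{j,t}\ge x\}.
\]

\begin{lemma}\label{lem:chain}
Suppose that chain $j$ is alive after Round $t-1$, and put $x=V_{j,t}X_{j,t-1}$.
\begin{enumerate}
\item The chain survives Round $t$ if $x$ exceeds the weight of the colleges that have a vacancy after Round $t-1$.
\item If it survives, then
$x-\bigl(\max_cw_c\bigr)N_{t-1}(x)\le X_{j,t}\le x$.
In particular, $X_{j,t}\le Z_{j,t}$.
\end{enumerate}
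\end{lemma}

\subsection{Ex-ante comparisons}

Preferences are \textbf{logit} if student $i$'s utility from college $c$ is $\log w_{ic}$ plus an independent standard Gumbel shock. We assume that $w_c\le w_{ic}\le\rho w_c$ for some $\rho\ge1$. Within this range the $w_{ic}$ are arbitrary, so they may reflect location or vary with the student's score. Uniformly random preferences correspond to $\rho=1$ and $w_c\equiv1$.

\begin{lemma}\label{lem:iid}
Under logit preferences, the conditional density of $V_{j,t}$, given the variables drawn before it, is at most $\rho$. If $\rho=1$, all the $V_{j,t}$ are independent and uniform.
\end{lemma}

\begin{proposition}\label{prop:general}
Under logit preferences, for all capacities with $Q\ge n$ and all $T\ge1$,
\[
\PP(R>T)\le\E U_T\le n\,W^{e\rho-1}e^{-T}.
\]
In particular, if preferences are uniform and $|C|\le n$, then $\PP(R>T)\le e^{-x}$ whenever $T\ge e\log n+x$.
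\end{proposition}

By Proposition~\ref{prop:eq}, the same expression bounds the probability that straightforward behavior fails to be an equilibrium. It also bounds the total variation distance between any student's lotteries under TCDM and DA.

\begin{example}
Take $n=21{,}107$, the size of the STEM track in the data of \citet{CPZ}. Suppose for illustration that preferences are uniform over $300$ colleges, with any capacities that accommodate everyone. Then $25$ rounds produce exactly the DA matching with probability above $0.99$. $\square$
\end{example}

We now turn to two-sided estimates.

\begin{definition}
Let $K\ge4$ be an integer. A market with logit preferences is \textbf{$K$-regular} if $\rho=1$, $Q\le Kn$, and $q_c\le K$ and $w_c\le K$ for every college $c$.
\end{definition}

We write $f\lesssim g$ if $f/g$ is bounded by a constant depending only on $K$, and $f\asymp g$ if also $g\lesssim f$. In a $K$-regular market, $n\le KW$ and $n\asymp Q\asymp|C|\asymp W$.

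Let $W_\infty$ be the weight of the colleges that have a vacancy under DA. We measure spare capacity by
\[
\kappa=\frac{1+\E W_\infty}{W},\qquad \tau=\log(1/\kappa).
\]
Since $k/K\le W_\infty\le Kk$, we have $\kappa\asymp(k+1)/n$. With unit capacities and uniform preferences, $\kappa=(k+1)/Q$. We show in Appendix~\ref{app:proofs} that $\tau\gtrsim1$ for large $n$. For $x>0$ and $T\ge1$, define
\begin{equation}\label{eq:eps}
b_T=\frac{T+\frac32\log(1+T)}{e},\qquad
\eps_T(x)=e^{-s}\,\frac{s^T}{T!}\cdot\frac{1+b_T-s}{T},
\quad\text{where } s=\min\{x,b_T\}.
\end{equation}
We abbreviate $\eps_T=\eps_T(\tau)$.

Let $p_{i,\emptyset}$ and $p_{i,1}$ be the probabilities that student $i$ is unassigned and that she receives her first choice. The average effects of a $T$-round deadline are
\[
\Delta_\emptyset=\frac1n\sum_i\bigl(p^{TCDM}_{i,\emptyset}-p^{DA}_{i,\emptyset}\bigr)=\frac{\E U_T}{n},
\qquad
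\Delta_1=\frac1n\sum_i\bigl(p^{TCDM}_{i,1}-p^{DA}_{i,1}\bigr).
\]
Proposition~3 of \citet{CPZ} shows that each term in these sums is nonnegative. Our main result estimates the sums.

\begin{proposition}\label{prop:main}
There is an integer $h$, depending only on $K$, such that in every $K$-regular market with $n$ sufficiently large, and for every $1\le T\le K\log n$,
\[
\eps_{T+h}\lesssim\Delta_\emptyset\lesssim\eps_T,
\qquad\qquad
\eps_{T+h}(\eps_{T+h}+\kappa)\lesssim\Delta_1\lesssim\eps_T(\eps_T+\kappa).
\]
\end{proposition}

If $T/\tau$ is bounded, then $\eps_{T+h}$ and $\eps_T$ agree up to a constant factor, and hence so do the upper and lower bounds. This covers every $T\le K\log n$ when $k\le n^{1-\theta}$ for a fixed $\theta>0$. It also gives the following simple form, which in a balanced market applies until $T=e\log n-\frac32\log\log n-O(1)$.

\begin{corollary}\label{cor:square}
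In a large $K$-regular market, if $b_T\le\tau$, then
\[
\Delta_\emptyset\asymp e^{-T/e}\,T^{-3/(2e)}\qquad\text{and}\qquad\Delta_1\asymp\Delta_\emptyset^{\,2}.
\]
\end{corollary}

The two effects of the deadline are therefore very unequal. The third effect identified by \citet{CPZ}, the fall in the probability of receiving a non-first-choice college, averages $\Delta_\emptyset+\Delta_1\asymp\Delta_\emptyset$.

\begin{remark}
Here is an informal explanation of the constant $1/e$. In a balanced market there are as many vacant seats as live chains, so a live chain must have $X_{j,t}\gtrsim U_t$. Suppose that $U_t\approx ne^{-\beta t}$. A chain then survives only if its exponential steps $-\log V_{j,t}$ average at most $\beta$, which has probability about $e^{-t(\beta-1-\log\beta)}$. Consistency requires $\beta=\beta-1-\log\beta$, that is, $\beta=1/e$. The power of $T$ arises because the constraint must hold in every round.
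\end{remark}

Finally, let $T^*=\min\{T\ge1:n\eps_T\le1\}$.

\begin{proposition}\label{prop:rounds}
For every $\eta>0$ there is an integer $r$, depending only on $K$ and $\eta$, such that in every $K$-regular market with $n$ sufficiently large,
\[
\PP\bigl(|R-T^*|>r\bigr)\le\eta .
\]
\end{proposition}

\begin{corollary}\label{cor:rounds}
Consider a sequence of $K$-regular markets with $n\to\infty$, and let $O_{\PP}(1)$ denote a term that is bounded in probability.
\begin{enumerate}
\item If $k$ is bounded, then $R=e\log n-\frac32\log\log n+O_{\PP}(1)$.
\item If $k/n^\alpha$ is bounded away from $0$ and $\infty$, where $0<\alpha<1$, then
\[
R=\lambda(1-\alpha)\log n-\frac{\log\log n}{2\log\lambda}+O_{\PP}(1),
\]
where $\lambda>e$ solves $\lambda\log(\lambda/e)=\alpha/(1-\alpha)$.
\item If $k/n$ is bounded away from $0$, then $R\,\log\log n/\log n\to1$ in probability.
\end{enumerate}
\end{corollary}

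Part~1 shows that the coefficient $e$ in the last sentence of Proposition~\ref{prop:general} cannot be lowered.

\subsection{Excess demand and the outside option}\label{sec:ext}

Suppose first that $n>Q$ and that all colleges are acceptable. The top $Q$ students behave as if they were alone, and DA assigns exactly them. TCDM agrees with DA if and only if these students are all assigned, and in that case nobody below them can gain by deviating. Our results therefore apply to the balanced market formed by the top $Q$ students. In particular, if that market is $K$-regular, the oversubscribed market needs $e\log Q-\frac32\log\log Q+O_{\PP}(1)$ rounds, however many students apply.

Suppose next that the outside option has its own logit weight, so that colleges may be unacceptable. The outside option then acts as a college with $n$ seats. With its weight included in $W$ and in the normalization, Proposition~\ref{prop:general} bounds the probability that TCDM differs from DA or that straightforward behavior is not an equilibrium. This requires no assumption on $Q$.

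\section{Conclusions}\label{sec:concl}

The linear worst-case bound greatly overstates the time that a dynamic admissions procedure needs when preferences have an idiosyncratic component. In regular markets the clearing time is at most logarithmic and is concentrated within a bounded number of rounds. In a balanced market, stopping earlier produces a gain in first choices that is of second order relative to the share of students left unassigned.

The results have limits. We do not identify the constants in Proposition~\ref{prop:main}, and when $T/\tau$ is unbounded its two bounds are a bounded number of rounds apart. For colleges of unbounded size we prove only the upper bound of Proposition~\ref{prop:general}. Finding the exact threshold in that case remains open, as does the extension to college-specific priorities.

\appendix
\section*{Appendix}

\section{Auxiliary estimates}\label{app:order}

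In this appendix, implied constants are absolute unless stated otherwise. Put $\pi_t(s)=s^t/t!$, with $\pi_0=1$. The sequence $b_t$ is concave, with $b_0=0$ and increments in $[1/e,1]$. The ratio $b_t/t$ decreases from $b_1<0.76$ to $1/e$. By Stirling's formula, $\pi_t(b_t)\asymp t$.

\begin{lemma}\label{lem:eps}
The function in \eqref{eq:eps} has the following properties.
\begin{enumerate}
\item[(a)] If $x\ge b_T$, then $\eps_T(x)\asymp e^{-b_T}$.
\item[(b)] If $u\le s\le b_T$, then $\eps_T(u)\le(1+s-u)\,e^{-(T/b_T-1)(s-u)}\eps_T(s)$. Hence $\eps_T(x)\lesssim e^{-b_T}$ for all $x$.
\item[(c)] If $T\le\Lambda x$, $x'\ge1/\Lambda$, $|T-T'|\le\Lambda$ and $|x-x'|\le\Lambda$, then $\eps_{T'}(x')\asymp\eps_T(x)$, with constants depending on $\Lambda$.
\item[(d)] For $r\ge0$, $\eps_{T+r}(x)\lesssim e^{-r/5}\eps_T(x)$. If $x\le b_T$, then $\eps_{T+r}(x)\le(1+r)(x/T)^r\eps_T(x)$.
\end{enumerate}
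\end{lemma}

\begin{proof}
Part (a) restates $\pi_T(b_T)\asymp T$. For (b), use $(u/s)^T\le e^{-T(s-u)/b_T}$ and $1+b_T-u\le(1+b_T-s)(1+s-u)$.

In (c), the two values of $s$ in \eqref{eq:eps} are of order $T$ and differ by at most $\Lambda$. So each of $e^{-s}$, $\pi_T(s)$ and $(1+b_T-s)/T$ changes by a bounded factor.

The second claim of (d) is immediate from \eqref{eq:eps}, and it gives the first claim when $x\le b_T$. If $x\ge b_{T+r}$, use (a). Otherwise let $T'$ be the first index with $b_{T'}\ge x$. Then $\eps_{T'}(x)\asymp e^{-b_{T'}}$ by (a) and (c), and we combine the two previous cases.
\end{proof}

We use Theorem~1 of \citet{Ford}. It states that if $\xi_1<\dots<\xi_r$ are the order statistics of $r\ge1$ uniform points in $[0,1]$, then, uniformly in $u,v>0$ with $u'=u+v-r>0$,
\[
\PP\bigl(\xi_l\ge(l-u)/v\text{ for all }l\bigr)=1-e^{-2uu'/r}+O\bigl((u+u')/r\bigr).
\]
Now let $\zeta_1<\dots<\zeta_r$ be the order statistics of $r\ge0$ uniform points in $[x,z]$. Let $\ell_l=\ell_0+l\beta$, with $\beta\in[1/e,1]$, $\ell_1>x$ and $\ell_{r+1}>z$. Reflect the interval and take $u=(\ell_{r+1}-z)/\beta$ and $v=(z-x)/\beta$, so that $u'=(\ell_1-x)/\beta$. This gives
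\begin{equation}\label{eq:ballot}
\PP(\zeta_l\le\ell_l\text{ for all }l\le r)\lesssim\frac{(1+\ell_1-x)(1+\ell_{r+1}-z)}{r+1}.
\end{equation}

In the next two proofs, $\zeta_1<\dots<\zeta_T$ are the order statistics of $T$ uniform points in $[0,s]$, where $s\le b_T$. We put
\[
\beta=b_T/T,\qquad y=b_T-s,\qquad t^*=\min\{t,T+1-t\},\qquad H_0=\{\zeta_l\le l\beta\text{ for all }l\}.
\]
Note that $t(T+1-t)\ge t^*T/2$. Concavity of the logarithm gives
\begin{equation}\label{eq:chord}
0\le b_t-t\beta\lesssim\log(1+t^*)\qquad(1\le t\le T).
\end{equation}
The density of $\zeta_t$ at $u$ equals $(T/s)\,\PP(\mathrm{Bin}(T-1,u/s)=t-1)$. It is therefore $O((t^*)^{-1/2})$ when $s\ge b_T/2$.

\begin{lemma}\label{lem:upper}
Let $a_0=1$ and $a_t(s)=\min\{1,\int_0^sa_{t-1}(u)\,du\}$. Then $e^{-s}a_T(s)\lesssim\eps_T(s)$ for $T\ge1$ and $0<s\le b_T$.
\end{lemma}

\begin{proof}
We prove by induction on $T$ that, for a large constant $B$ and all $s>0$,
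\[
a_T(s)\le B\,\pi_T(s)\bigl(1+(b_T-s)_+\bigr)/T .
\]
For $s\ge b_T$ this follows from $a_T\le1$, and for $s\le b_T/2$ from $a_T\le\pi_T$. So let $b_T/2<s<b_T$.

Apply $a_t(\cdot)\le\int a_{t-1}$ repeatedly, calling the argument of $a_{t-1}$ $\zeta_t$, and stop as soon as $\zeta_t>t\beta$. The joint density of $(\zeta_t,\dots,\zeta_T)$ is $\pi_{t-1}(\zeta_t)/\pi_T(s)$, so
\[
\frac{a_T(s)}{\pi_T(s)}\le\PP(H_0)+\sum_{t=1}^{T-1}\E\bigl[r_t\one_{H_t}\bigr],
\qquad r_t=\frac{a_{t-1}(\zeta_t)}{\pi_{t-1}(\zeta_t)},
\]
where $H_t=\{\zeta_t>t\beta,\ \zeta_l\le l\beta\text{ for all }l>t\}$. On $H_t$ we have $t\beta<\zeta_t\le(t+1)\beta$. Conditioning on $\zeta_t$ and using \eqref{eq:ballot} gives
\[
\PP(H_0)\lesssim\frac{1+y}{T},\qquad\PP(H_t)\lesssim(t^*)^{-1/2}\,\frac{1+y}{T+1-t}.
\]

Fix an integer $L\ge1$. If $t^*>L$, the induction hypothesis and \eqref{eq:chord} give $r_t\lesssim B\log(1+t^*)/t$ on $H_t$. These terms sum to at most a constant times
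\[
B\,\frac{1+y}{T}\sum_{l>L}l^{-3/2}\log(1+l).
\]
Choose the absolute constant $L$ so that their total is at most $B(1+y)/(2T)$.

At most $2L$ terms remain. If $t=t^*\le L$, use $r_t\le1$. If $T+1-t=t^*\le L$, use $a_{t-1}\le1$ together with
\[
\pi_{t-1}(t\beta)\asymp t^{-1/2}(e\beta)^t\ge e^{-L}T^{-1/2}(e\beta)^T\asymp T .
\]
In both cases the term is $O((1+y)/T)$, with a constant independent of $B$. The induction closes when $B$ is large enough.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $S_t$ be the partial sums of independent standard exponential variables. There is an absolute constant $M$ such that, for all $T\ge1$ and $s>0$, the event
\begin{equation}\label{eq:goodwalk}
S_T\le s,\qquad\sum_{t=1}^Te^{S_t-b_t}\le M,\qquad\sum_{t=1}^Te^{S_t}\le M(1+T/s)e^s
\end{equation}
has probability $\gtrsim\eps_T(s)$.
\end{lemma}

\begin{proof}
It suffices to treat $s\le b_T$, since the case $s=b_T$ covers larger $s$ after enlarging $M$. Condition on $S_T\le s<S_{T+1}$, which has probability $e^{-s}\pi_T(s)$. Then $(S_t)_{t\le T}$ is distributed as $(\zeta_t)_{t\le T}$. We must show that the two sums satisfy their bounds with conditional probability $\gtrsim(1+y)/T$.

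We first bound $\PP(H_0)$ by the classical cyclic-shift argument. Subtract each of the $T+1$ spacings from $\beta$. The resulting steps are exchangeable, are at most $\beta$, and sum to $\beta+y$. Extend them periodically, with partial sums $P_l$, and let $m_l=\min_{l'\ge l}P_{l'}$. Over one period, $m_l$ increases by $\beta+y$. It increases from $l$ to $l+1$ only if $P_l=m_l$, and then by at most $\beta$. So at least $(\beta+y)/\beta$ cyclic shifts have nonnegative partial sums, and
\[
\PP(H_0)\ge\frac{1+y}{T+1}.
\]

Suppose that $s\ge b_T/2$. Condition on $\zeta_t=t\beta-d$ and apply \eqref{eq:ballot} to the points on each side of $\zeta_t$. This yields
\[
\E\bigl[e^{\zeta_t-t\beta}\one_{H_0}\bigr]
\lesssim(t^*)^{-1/2}\int_0^\infty e^{-d}\,\frac{1+d}{t}\cdot\frac{(1+d)(1+y)}{T+1-t}\,\mathrm{d}d
\lesssim(t^*)^{-3/2}\,\frac{1+y}{T}.
\]
Sum over $t$, and use $b_t\ge t\beta$ and Markov's inequality conditional on $H_0$. For large $M$, the event $\sum_te^{\zeta_t-b_t}\le M$ has probability at least $\PP(H_0)/2\gtrsim(1+y)/T$. By scaling, its probability is nonincreasing in $s$, so the bound also holds for $s<b_T/2$.

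Finally, $\E\sum_te^{\zeta_t}\le(T/s)e^s$, so the bound on the other sum holds with probability at least $1/2$ when $M\ge2$. Both events are decreasing in the $T$ independent uniform points, because order statistics are increasing functions of those points. Decreasing events of independent variables are positively correlated \citep{Harris}, which completes the proof.
\end{proof}

\section{Omitted proofs}\label{app:proofs}

\paragraph{Proof of Proposition~\ref{prop:eq}.}
If $U_T=0$, nobody would move in later rounds, so the matching equals its limit, the DA outcome. If $U_T>0$, it differs from the DA outcome, which assigns everyone.

A deviation by $i$ does not affect the students above her. By deviating she can therefore obtain exactly the colleges in $A_i^T$. If $U_T=0$, she already holds her favorite among them. If she is unassigned, she gains by applying to any of them in Round $T$. \qed

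\paragraph{Proof of Lemma~\ref{lem:chain}.}
Colleges with a vacancy are listed first, and no new vacancy ever opens. This proves Part~1.

For Part~2, let student $i$ apply to the full college $c$, whose current cutoff is $f$. Let $L$ be the set of colleges listed before $c$, so that $w(L)\le x\le w(L)+w_c$. The rejected student $i'$ has score $\min\{s_i,f\}$, and hence $A_{i'}^t\subseteq A_i^{t-1}$. After this application, $c$ and every college listed after it are filled by students above $i'$. Thus $A_{i'}^t\subseteq L$ and $X_{j,t}\le x$. Induction gives $X_{j,t}\le Z_{j,t}$ for every live chain.

After Round $t-1$, each college in $L\cup\{c\}$ had a cutoff of at most $s_i$, because it is in $A_i^{t-1}$. Its cutoff was also at most $f$, because cutoffs never fall. Hence $L\cup\{c\}\subseteq A_{i'}^{t-1}$ and $w(A_{i'}^{t-1})\ge x$.

A college in $A_{i'}^{t-1}\setminus A_{i'}^t$ received a new application in Round $t$ from a student above $i'$. That student carried a chain $j'$ with
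\[
Z_{j',t-1}\ge X_{j',t-1}\ge w(A_{i'}^{t-1})\ge x .
\]
So there are at most $N_{t-1}(x)$ such colleges, which gives the lower bound. \qed

\paragraph{Proof of Lemma~\ref{lem:iid}.}
A logit ranking is the order in which independent exponential clocks with rates $w_{ic}$ ring. When an unassigned student $i$ is about to apply, each of her earlier applications lies outside $A=A_i^{t-1}$ and was her favorite in a set containing $A$. The past thus reveals about the clocks in $A$ only that they ring after the clocks of those applications. By memorylessness, she chooses $c\in A$ with probability
\[
\frac{w_{ic}}{\sum_{c'\in A}w_{ic'}}\le\rho\,\frac{w_c}{w(A)} .
\]
The values of $V_{j,t}$ corresponding to $c$ form an interval of length $w_c/w(A)$, so the density is at most $\rho$. A density on $[0,1]$ that is at most $1$ is uniform. \qed

\paragraph{Proof of Proposition~\ref{prop:general}.}
A chain that is alive after Round $T$ has $Z_{j,T}\ge X_{j,T}\ge1$. Put $\theta=e\rho-1$. By Lemma~\ref{lem:iid}, the conditional expectation of $V_{j,t}^\theta$ is at most $\rho/(\theta+1)=1/e$. Hence $\PP(Z_{j,T}\ge1)\le\E Z_{j,T}^\theta\le W^\theta e^{-T}$. Summing over $j$ bounds $\E U_T$, and $\PP(R>T)=\PP(U_T\ge1)\le\E U_T$. \qed

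\paragraph{Proof of Proposition~\ref{prop:main}.}
The market is $K$-regular and $n$ is large. The $V_{j,t}$ are independent and uniform, and they determine the whole run. Write $\mathbf V_j=(V_{j,t})_{t\ge1}$.

\medskip\noindent\emph{Step 1: a typical event.}
Let $F_r$ be the set of colleges $c$ that are the first choice of at least $q_c$ of the students $1,\dots,r$. Each college is a given student's first choice with probability $\asymp1/n$. Considering the event that exactly $K$ of these students rank it first, we get $\E|F_r|\gtrsim(r/n)^KW$ for $r\ge n/(\log n)^3$.

Changing one student's preferences changes $|F_r|$ by at most $1$. It changes $W_\infty$ by at most $K$. To see this, run serial dictatorship with and without that student. From her turn on, the vectors of remaining seats differ by one seat at one college, as an induction over the later students shows. Her presence therefore lowers $W_\infty$ by an amount in $[0,K]$, whatever her preferences.

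If changing any one of $n$ independent inputs changes a function by at most $K$, then the function deviates from its mean by $u$ with probability at most $2\exp(-2u^2/(nK^2))$ \citep{McD}. So there are a constant $\gamma_0>0$, depending only on $K$, and an event $\G$ with $\PP(\G^c)\le\exp(-n^{0.1})$ on which
\[
|W_\infty-\E W_\infty|\le n^{0.6},\qquad
|F_r|\ge\gamma_0(r/n)^KW\quad\text{for all }n/(\log n)^3\le r\le n .
\]

Colleges in $F_n$ are full from Round~1 on. Hence $1\lesssim\tau\le\log W$. It follows that $\eps_T\ge\exp(-(\log n)^2)$ for $T\le3K\log n$, so $\PP(\G^c)$ is negligible in all the estimates below. We distinguish two cases.
\begin{itemize}
\item \emph{Case A: $k<n^{2/3}$.} Then $\tau\ge\frac14\log n$.
\item \emph{Case B: $k\ge n^{2/3}$.} Then $e^\tau\lesssim n^{1/3}$, and $W_\infty=\kappa W(1+O(n^{-1/15}))$ on $\G$.
\end{itemize}

\medskip\noindent\emph{Step 2: the upper bound on $\Delta_\emptyset$.}
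For $0<x\le W$, define
\[
g_t(x)=\E\sum_{j\text{ alive after Round }t}\frac{\one\{Z_{j,t}\ge x\}}{Z_{j,t}} .
\]
After Round $t$ there are at least $U_t$ vacant seats, so at least $U_t/K$ colleges are attainable for everyone. Every live chain thus has $Z_{j,t}\ge U_t/K$, and $g_t\le K$. Ignoring the chains' deaths in Round $t+1$ and averaging over $V_{j,t+1}$ gives
\[
g_{t+1}(x)\le\E\sum_{j\text{ alive after Round }t}\frac{\one\{Z_{j,t}\ge x\}\log(Z_{j,t}/x)}{Z_{j,t}}=\int_x^Wg_t(z)\,\frac{dz}{z}.
\]
By induction, $g_t(We^{-u})\le Ka_t(u)$.

Let $p\in\{0,1\}$, $\sigma>0$, $x=We^{-\sigma}$ and $s=\min\{\sigma,b_T\}$. Provided that $T/b_T\ge p+5/4$,
\begin{equation}\label{eq:moment}
\E\sum_{j\text{ alive}}Z_{j,T}^{\,p}\one\{Z_{j,T}\ge x\}
=x^{p+1}g_T(x)+(p+1)\int_x^Wz^pg_T(z)\,dz
\lesssim W^{p+1}e^{-ps}\eps_T(\sigma).
\end{equation}
To obtain the inequality, substitute $z=We^{-u}$. For $u\le s$ use Lemmas~\ref{lem:upper} and~\ref{lem:eps}(b), and for $u>b_T$ use $a_T\le1$ and Lemma~\ref{lem:eps}(a). The proviso always holds for $p=0$. For $p=1$ it holds once $T$ exceeds an absolute constant.

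Taking $p=0$ and $x=1$ counts every live chain and gives $\E U_T\lesssim ne^{-b_T}$. The argument is unchanged if we omit chain $j$ from the sums and condition on $\mathbf V_j$. Therefore
\begin{equation}\label{eq:cond}
\E[U_t\mid\mathbf V_j]\le1+O(ne^{-b_t})\qquad(t\ge1).
\end{equation}

A college with a vacancy under DA is always attainable, so every live chain has $Z_{j,T}\ge\max\{1,W_\infty\}$. On $\G$, all live chains are thus counted in \eqref{eq:moment} for a suitable $\sigma\ge\tau$, with $\sigma=\tau+O(1)$ in Case~A and $\sigma=\tau+O(n^{-1/15})$ in Case~B. In both cases $\eps_T(\sigma)\lesssim\eps_T$, by Lemma~\ref{lem:eps}(c) in Case~A and directly from \eqref{eq:eps} in Case~B. Also, $e^{-s}\lesssim\kappa+\eps_T$ by Lemma~\ref{lem:eps}(a). We conclude that
\begin{equation}\label{eq:upper}
\E U_T\lesssim n\eps_T,\qquad\E\sum_{j\text{ alive}}Z_{j,T}\lesssim n^2\eps_T(\eps_T+\kappa).
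\end{equation}
For the bounded values of $T$ excluded by the proviso, the second bound is trivial because $\eps_T\gtrsim1$.

\medskip\noindent\emph{Step 3: the lower bound on $\Delta_\emptyset$.}
Put $h_0=2K+62$.

\medskip\noindent\textit{Claim.} For every $\eta\in(0,1/4)$ there is $\gamma=\gamma(K,\eta)>0$ such that, for large $n$ and $1\le T\le2K\log n$,
\begin{equation}\label{eq:claim}
\E U_T\ge\gamma n\eps_{T+h_0},\qquad\PP(U_T=0)\le2\eta+\frac{4}{\gamma n\eps_{T+h_0}} .
\end{equation}

We choose a small $\delta_0>0$ and then a large $T_0$, both depending on $K$ and $\eta$. We may assume $T\ge T_0$, because $U_T$ is nonincreasing and $\eps_T$ is bounded above and below for bounded $T$. Define
\[
\delta=\min\{\delta_0,\tau/T\},\qquad t_0=\lceil2e\log(1/\delta)\rceil,\qquad
s=\begin{cases}\tau-3\log(1/\delta)&\text{in Case A,}\\ \tau-5t_0\delta&\text{in Case B.}\end{cases}
\]
Then $\delta\gtrsim1/\log n$ for large $n$, and $\delta=\delta_0$ in Case~A. Our choices make $t_0\delta$ as small as we wish, and they ensure $t_0\le T/10$ and $s\ge\tau/2$.

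Call chain $j$ \emph{good} if $\delta^2n<j\le2\delta^2n$ and the following two conditions hold:
\begin{itemize}
\item $V_{j,1}>1-\gamma_0(\delta^2/2)^K$, $V_{j,2}>1-\delta^2$, and $V_{j,t}>1-\delta$ for $3\le t\le t_0$;
\item the walk $S_t=-\sum_{l=1}^t\log V_{j,t_0+l}$ satisfies \eqref{eq:goodwalk}, with $T-t_0$ in place of $T$.
\end{itemize}
Goodness depends only on $\mathbf V_j$. The number of good chains is therefore binomial, and by Lemma~\ref{lem:lower} its mean satisfies
\[
\mu\gtrsim n\,\delta^{2K+2+t_0}\,\eps_{T-t_0}(s).
\]

We check that $\mu\ge2\gamma n\eps_{T+h_0}$ for a suitable $\gamma$. If $\delta=\delta_0$, then $T\le\tau/\delta_0$, and this follows from Lemma~\ref{lem:eps}(c). Otherwise $\delta=\tau/T$, we are in Case~B, and $s=\tau(1-5t_0/T)\le b_{T-t_0}/2$. Hence
\[
\eps_{T-t_0}(s)\gtrsim e^{-\tau}\pi_{T-t_0}(s)\ge e^{-\tau}e^{-10t_0}(2\delta)^{-t_0}\pi_T(\tau)\gtrsim\delta^{60-t_0}\eps_T .
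\]
Thus $\mu\gtrsim n\delta^{h_0}\eps_T\gtrsim n\eps_{T+h_0}$, by Lemma~\ref{lem:eps}(d).

We next show that a good chain is likely to survive. Fix a good chain $j$ and drop its index from $V$ and $X$. Put $x_2=(1-3K^2\delta^2)W$ and $x_t=(1-2t\delta)W$ for $3\le t\le t_0$, and define
\[
D_1=K\sum_{t=2}^{t_0}N_{t-1}(x_t),\qquad D_2=K\sum_{t=1}^{T-t_0}U_{t_0+t-1}\,e^{S_t}.
\]
For any other chain $j'$, we have $\PP(Z_{j',t}\ge We^{-u}\mid\mathbf V_j)\le\pi_t(u)$. Since $\pi_{t-1}(4t\delta)\le(6e\delta)^{t-1}$ for $t\ge3$,
\[
\E[D_1\mid\mathbf V_j]\le Kt_0+Kn\Bigl(6K^2\delta^2+\sum_{t\ge3}(6e\delta)^{t-1}\Bigr)\lesssim\delta^2W .
\]
By \eqref{eq:cond}, \eqref{eq:goodwalk} and $b_{t_0+t-1}\ge b_t+(t_0-1)/e$,
\[
\E[D_2\mid\mathbf V_j]\lesssim(1+T/s)e^s+ne^{-t_0/e}\lesssim\delta^2W .
\]
For the last inequality, note that $e^{-t_0/e}\le\delta^2$. In Case~A, $T/s\lesssim1$ and $e^s=\delta^3/\kappa\le\delta^3W$. In Case~B, $(1+T/s)e^s\lesssim n^{1/3}\log n$.

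By Markov's inequality and the choice of $\delta_0$, we have $\PP(D_1+D_2>\delta W\mid\mathbf V_j)\le\eta/2$. Moreover, $\PP(\G^c)\le(\eta/2)\PP(j\text{ is good})$ for large $n$. We now verify that the chain survives all $T$ rounds when $\G$ holds and $D_1+D_2\le\delta W$.

\emph{Round 1.} When student $j$ applies, the students above her have already been processed and the colleges in $F_{\lfloor\delta^2n\rfloor}$ are full. Their weight is at least $\gamma_0(\delta^2/2)^KW$. The condition on $V_1$ thus sends her to a full college, which rejects her. Hence $X_1\ge W-Kj\ge(1-2K^2\delta^2)W$.

\emph{Rounds $2\le t\le t_0$.} We show by induction that $X_t\ge(1-2t\delta)W$. We have $V_2X_1\ge x_2$ and, for $t\ge3$,
\[
V_tX_{t-1}\ge(1-(2t-1)\delta)W\ge x_t .
\]
These quantities exceed $(1-\gamma_0)W$, which bounds the weight of the colleges with a vacancy. By Lemma~\ref{lem:chain}, the chain survives, and $X_t\ge V_tX_{t-1}-\delta W\ge(1-2t\delta)W$.

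\emph{Later rounds.} The total number of students held rises by $U_{t-1}$ between the end of Round $t-1$ and the DA outcome. So the colleges with a vacancy after Round $t-1$ have weight at most $W_\infty+KU_{t-1}$. By Lemma~\ref{lem:chain} and $N_{t-1}\le U_{t-1}$, the chain survives Round $t$ if $V_tX_{t-1}-KU_{t-1}>W_\infty$, and $X_t$ is then at least the left side. Iterating from Round $t_0$, the left side in Round $t_0+t$ is at least
\[
e^{-S_t}\Bigl(X_{t_0}-K\sum_{l=1}^tU_{t_0+l-1}e^{S_l}\Bigr)\ge e^{-s}\bigl(1-(2t_0+1)\delta\bigr)W .
\]
In Case~A, this is at least $\delta^{-3}\kappa W/2>K^2\kappa W\ge W_\infty$. In Case~B, it is at least $(1+t_0\delta)\kappa W$, which exceeds $W_\infty$ on $\G$. So the chain survives.

The expected number of good chains that end by Round $T$ is therefore at most $\eta\mu$, and $\E U_T\ge(1-\eta)\mu$. If $U_T=0$, then either fewer than $\mu/2$ chains are good or at least $\mu/2$ good chains have ended. By the inequalities of Chebyshev and Markov, these events have probabilities at most $4/\mu$ and $2\eta$. This proves the claim. Taking $\eta=1/8$ gives $\Delta_\emptyset\gtrsim\eps_{T+h_0}$.

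\medskip\noindent\emph{Step 4: first choices.}
Student $i$ receives her first choice under TCDM if and only if it lies in $A_i^T$, and under DA if and only if it lies in $A_i^\infty$. These sets are independent of her own preferences. Hence
\[
d_i:=p^{TCDM}_{i,1}-p^{DA}_{i,1}=\E\,w(A_i^T\setminus A_i^\infty)/W .
\]
We also use that $w(A_i^t)\ge(Q-i+1)/K$, which holds because the students above $i$ occupy at most $i-1$ seats.

The size of $A_i^T\setminus A_i^\infty$ is at most the number of students above $i$ who are unassigned after Round $T$. Therefore
\[
\sum_id_i\le\frac KW\,\E\sum_{i\text{ unassigned}}(n-i)\le\frac{K^2}{W}\,\E\sum_{j\text{ alive}}Z_{j,T},
\]
and \eqref{eq:upper} gives the upper bound on $\Delta_1$.

For the lower bound, continue the process for one more round. Student $i$ is rejected in Round $T+1$ with probability
\[
\E\,\frac{w(A_i^T\setminus A_i^{T+1})}{w(A_i^T)}\le\frac{KW\,d_i}{Q-i+1}.
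\]
The numbers $Q-i+1$ are distinct integers greater than $k$. Writing $U=U_{T+1}$ and using Jensen's inequality,
\[
KW\sum_id_i\ge\E\sum_{i\text{ rejected in Round }T+1}(Q-i+1)\ge\E\sum_{l=1}^U(k+l)\ge\tfrac12\,\E U\,(k+1+\E U).
\]
The claim, applied to $T+1$, gives the lower bound on $\Delta_1$ with $h=h_0+1$. By Lemma~\ref{lem:eps}(d), the same $h$ works for $\Delta_\emptyset$. \qed

\paragraph{Proof of Corollary~\ref{cor:square}.}
If $b_T\le\tau$, then $T\le e\tau\le K\log n$ for large $n$. Parts (a) and (c) of Lemma~\ref{lem:eps} give $\eps_{T+h}\asymp\eps_T\asymp e^{-b_T}\ge\kappa$. Since $e^{-b_T}\asymp e^{-T/e}T^{-3/(2e)}$, the result follows from Proposition~\ref{prop:main}. \qed

\paragraph{Proof of Proposition~\ref{prop:rounds}.}
Lemma~\ref{lem:eps}(b) gives $T^*\le e\log n+O(1)$. Thus $T^*+r\le K\log n$ for fixed $r$ and large $n$. By \eqref{eq:upper} and Lemma~\ref{lem:eps}(d),
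\[
\PP(R>T^*+r)\le\E U_{T^*+r}\lesssim n\eps_{T^*+r}\lesssim e^{-r/5}.
\]
For the other direction, let $T=T^*-h_0-1-r$. If $T<1$, then $R>T$ trivially. Otherwise Lemma~\ref{lem:eps}(d) and the definition of $T^*$ give $n\eps_{T+h_0}\gtrsim e^{r/5}n\eps_{T^*-1}>e^{r/5}$. By \eqref{eq:claim},
\[
\PP(R\le T)\le2\eta+O(e^{-r/5}/\gamma).
\]
Taking $\eta$ small and then $r$ large completes the proof. \qed

\paragraph{Proof of Corollary~\ref{cor:rounds}.}
By Lemma~\ref{lem:eps}(d), $T^*$ is within $O(1)$ of any $T$ for which $\log(n\eps_T)=O(1)$.

In Part~1, $\tau=\log n+O(1)$. For $T=e\log n-\frac32\log\log n+O(1)$ we have $b_T=\log n+O(1)$, so $\log(n\eps_T)=O(1)$ by Lemma~\ref{lem:eps}(a) and (c).

In Part~2, $\tau=(1-\alpha)\log n+O(1)$. Let $T=\lambda(1-\alpha)\log n+x$ with $x=O(\log\log n)$. Since $\lambda>e$, the factor $(1+b_T-\tau)/T$ is bounded away from zero. Stirling's formula gives
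\[
\log(n\eps_T)=\alpha\log n-T\log\frac{T}{e\tau}-\tfrac12\log T+O(1)=-x\log\lambda-\tfrac12\log\log n+O(1).
\]
This is bounded when $x=-\log\log n/(2\log\lambda)+O(1)$.

In Part~3, $\tau$ is bounded away from $0$ and $\infty$. So $\log(n\eps_T)=\log n-T\log T+O(T)$, and $T^*\sim\log n/\log\log n$. In each case, Proposition~\ref{prop:rounds} transfers the estimate from $T^*$ to $R$. \qed

\end{document}
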